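\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{The Number of Solutions of the Matrix Equation $A^m=J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $m\ge 2$. We show that the logarithm of the number of $0$--$1$ matrices $A$ of order $k^m$ whose $m$th power is the all-one matrix is asymptotic to $\frac{m-1}{m+1}k^{m+1}\log k$ as $k\to\infty$. This solves, at the logarithmic scale, an enumeration problem which goes back to Hoffman, Knuth and Mendelsohn. In particular, there are $k^{(1/3+o(1))k^3}$ central groupoids of order $k^2$.
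\end{abstract}
\maketitle

\section{Introduction}

Posed by Hoffman \cite{Ho} in 1967 for $m=2$, and taken up by Mendelsohn \cite{Me} for general $m$, the problem considered here concerns the square $0$--$1$ matrices $A$ satisfying
\begin{equation}\label{eq}
A^m=J,
\end{equation}
where $J$ is the all-one matrix. Regard $A$ as a digraph, with loops allowed. Then \eqref{eq} is the \emph{unique path property}: each ordered pair of vertices is joined by exactly one walk of length $m$. All row and column sums of a solution equal the same integer $k$, called its \emph{degree}, and its order is $k^m$. The basic example is the de Bruijn digraph. Its vertices are the words of length $m$ in $k$ letters, and it has an arc $w_0\cdots w_{m-1}\to w_1\cdots w_m$ for each word of length $m+1$.

For $m=2$ the equation has an algebraic meaning. A \emph{central groupoid}, a notion due to Evans \cite{Ev}, is a set with a binary operation satisfying $(xy)(yz)=y$.

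\begin{theorem}[Knuth \cite{Kn}]\label{knuth}
The central groupoid structures on a finite set $V$ correspond bijectively to the $0$--$1$ solutions of $A^2=J$ indexed by $V$. The product $xy$ is the middle vertex of the walk of length $2$ from $x$ to $y$.
\end{theorem}

All solutions of \eqref{eq} of degree $k$ have the same eigenvalues, since $\det(I-Au)=1-ku$. Nevertheless they can be far from the de Bruijn digraph, which for $m=2$ has rank $k$.

\begin{theorem}[Shader \cite{Sh}]
Every integer from $k$ to $\lfloor (k^2+1)/2\rfloor$ is the rank of a solution of $A^2=J$ of degree $k$.
\end{theorem}

Further solutions have been constructed by switching pairs of arcs and by extending smaller solutions; see Curtis--Drew--Li--Pragel \cite{CDLP}, which also surveys the subject, and K\"undgen--Leander--Thomassen \cite{KLT}. For general $m$, solutions of circulant type are studied in \cite{WJL} and those of minimal rank in \cite{TVD}. For $m=2$ and $k=2,3,4$ there are $1$, $6$ and $3492$ solutions up to isomorphism (cf.\ \cite{Kn}, \cite{KLT}). No classification is known.

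Let $S_m(k)$ be the number of solutions of \eqref{eq} of degree $k$. Choosing the $k$ ones in each row freely gives $\log S_m(k)\le (m-1)k^{m+1}\log k+k^{m+1}$. We are not aware of an earlier determination of the leading term of $\log S_m(k)$ for any $m\ge2$. We find it for every $m$.
\smallskip

{\bf Main Theorem.} {\it Fix $m\ge 2$. As $k\to\infty$,
\begin{equation}\label{main}
\log S_m(k)=\frac{m-1}{m+1}\,k^{m+1}\log k+O_m\big(k^{m+1}\log\log k\big).
\end{equation}
The same formula holds for the number of solutions up to isomorphism.}
\smallskip

The theorem counts the solutions but does not classify them, and it does not address the case of fixed $k$ and growing $m$.

The constant in \eqref{main} has a geometric explanation. The arcs of a solution are partitioned by its closed walks of length $m+1$. We attach to such a walk a polygon with $2m+2$ sides, and bound the information carried by its arcs, in units of $\log k$, by the size of a set of diagonals. These diagonals do not cross, and each joins two corners of opposite parity. There are at most $m-1$ of them, the number in a quadrangulation.

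The upper bound adapts three known techniques. The approximation of a solution by a matrix with a short description is a boosting argument, as in Trevisan--Tulsiani--Vadhan \cite{TTV}. Lemma \ref{embedding} is a weighted form of the hypergraph container argument of Balogh--Morris--Samotij \cite{BMS} and Saxton--Thomason \cite{ST}. Proposition \ref{periodic} uses the passage from colors to sets of colors, due to Harner--Entringer \cite{HE} and Linial \cite{Li}, with the thresholds of Naor \cite{Na}. We prove the forms that we need. The only outside result used for the Main Theorem is Sinkhorn's scaling theorem \cite{Si}.

The plan of the paper is as follows. In \S2 we show that a pattern seen on many closed walks recurs periodically on many long walks. The lower bound is proved in \S3 by perturbing the de Bruijn digraph. In \S4 each solution is approximated by one of a small set of positive matrices. In \S5 we derive inequalities for the powers of this matrix along most walks, and in \S6 these are converted into the statement about diagonals. The Main Theorem is proved in \S7 and restated for central groupoids in \S8.

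\section{Walks in a solution}

\subsection{Degrees and closed walks}

Throughout, $m\ge2$ is fixed and $k$ is large in terms of $m$. Implied constants depend only on $m$ unless indicated. Put
$$n=k^m,\qquad N=k^{m+1},\qquad L=\log k.$$
Let $V$ be a set of $n$ vertices and let $E=V\times V$. We identify a solution $A$ with its set of arcs in $E$. An \emph{$\ell$-walk} is a walk with $\ell$ arcs. A \emph{closed walk} will always have length $m+1$ and a specified starting point.

\begin{lemma}\label{basic}
Let $A$ be a solution of \eqref{eq} indexed by $V$.
\begin{enumerate}
\item All row and column sums of $A$ equal $k$, so $A$ has $N$ arcs.
\item For $j\le m$, there is at most one $j$-walk with given ends.
\item For each $1\le t\le m+1$, sending a closed walk to its $t$th arc is a bijection from the closed walks to the arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ commutes with $J=A^m$, every row sum equals every column sum, and the $m$th power of this number is $n$. Two $j$-walks with the same ends extend to two $m$-walks with the same ends, which gives (2). Finally, an arc $u\to v$ is completed to a closed walk by the unique $m$-walk from $v$ to $u$.
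\end{proof}

The \emph{density} of a set of $\ell$-walks is its cardinality divided by $nk^\ell$. By (1), a subwalk at fixed positions of a uniformly random walk is again uniformly random.

\subsection{From closed walks to periodic walks}

There are only $N$ closed walks, so a property of most $m$-walks need not hold on any of them. The next proposition overcomes this difficulty.

\begin{proposition}\label{periodic}
Given positive integers $\ell$ and $K$, there are $c,C>0$, depending only on $m,\ell,K$, with the following property. Let $\chi$ be a coloring of the $\ell$-walks of a solution with $K$ colors. Let $E_1,\dots,E_{m+1}$ be sets of arcs, and suppose that at least $\gamma N>0$ closed walks have their $t$th arc in $E_t$ for every $t$. Then the walks $(v_0,\dots,v_{\ell+m+1})$ such that
$$(v_{t-1},v_t)\in E_t\quad(1\le t\le m+1)\qquad\text{and}\qquad
\chi(v_0,\dots,v_\ell)=\chi(v_{m+1},\dots,v_{m+1+\ell})$$
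have density at least $c\gamma^C$.
\end{proposition}

\begin{proof}
Set $K_\ell=K$ and $K_i=2^{K_{i+1}}$ for $0\le i<\ell$. Then set
$$\gamma_0=\Big(\frac{\gamma}{(2m+2)K_0}\Big)^{m+1},\qquad
\tau_i=\frac{\gamma_i}{2K_{i+1}},\qquad \gamma_{i+1}=\frac{\tau_i\gamma_i}{2}.$$
Thus $\gamma_\ell$ has the form $c\gamma^C$. Starting from $\chi_\ell=\chi$, define a coloring $\chi_i$ of the $i$-walks with $K_i$ colors as follows. The color of $Q$ is the set of values which $\chi_{i+1}$ takes on at least $\tau_ik$ of the $k$ walks obtained by appending an arc to $Q$. Let $W_i$ be the set of $(i+m+1)$-walks satisfying the conditions of the proposition with $(\ell,\chi)$ replaced by $(i,\chi_i)$. We show by induction that $W_i$ has density at least $\gamma_i$.

Put $\beta=\gamma/K_0$. Among the given closed walks, select at least $\beta N$ whose starting vertices have the same $\chi_0$-color. Suppose that, for some $t$ and $v$, the number of selected walks whose $t$th arc leaves $v$ is positive but less than $\beta k/(2m+2)$. Discard these walks, and repeat as long as possible. Each pair $(t,v)$ is used at most once, so at least $\beta N/2$ closed walks remain.

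Now form a walk by choosing, for $t=1,\dots,m+1$ in turn, the $t$th arc of some remaining closed walk. By Lemma \ref{basic}(3) there are at least $\beta N/2$ choices for the first arc and at least $\beta k/(2m+2)$ for each later one. The first and last vertices have the selected color. Hence $W_0$ has density at least $\gamma_0$.

Call an $(i+1)$-walk \emph{exceptional} if its $\chi_{i+1}$-color does not belong to the $\chi_i$-color of its initial $i$-walk. Such walks have density at most $K_{i+1}\tau_i=\gamma_i/2$. So the members of $W_i$ whose initial $(i+1)$-walk is not exceptional have density at least $\gamma_i/2$. For each of them,
$$\chi_{i+1}(v_0,\dots,v_{i+1})\in\chi_i(v_0,\dots,v_i)=\chi_i(v_{m+1},\dots,v_{m+1+i}).$$
Hence at least $\tau_ik$ of its extensions by one arc lie in $W_{i+1}$, which therefore has density at least $\gamma_{i+1}$.
\end{proof}

\section{Solutions arising from the de Bruijn digraph}

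\subsection{The construction}

Let $\Sigma$ be an alphabet of $k$ letters, and take $V=\Sigma^m$. Assign to each letter a \emph{level} in $\{1,\dots,q\}$, where $q=\lceil L\rceil$, so that each level has $\lfloor k/q\rfloor$ or $\lceil k/q\rceil$ letters. A word $w=w_0\cdots w_m$ has a \emph{peak} at $i$ if the level of $w_i$ exceeds that of every other $w_j$. Call $w$ \emph{active} if it has a peak at some $i$ with $0<i<m$. Two active words are \emph{equivalent} if they have the same sequence of levels and agree away from the peak.

Let $\pi$ be a permutation of $\Sigma^{m+1}$ which fixes the inactive words and preserves each equivalence class. Define $A_\pi$ to have the arcs
$$w_0\cdots w_{m-1}\ \longrightarrow\ \pi(w)_1\cdots\pi(w)_m\qquad(w\in\Sigma^{m+1}).$$
As $\pi$ changes neither $w_0$ nor $w_m$, an arc determines both $w$ and $\pi(w)$. So there are no multiple arcs, and $A_\pi$ determines $\pi$.

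\begin{proposition}\label{construction}
We have $A_\pi^m=J$.
\end{proposition}

\begin{proof}
Fix $x\in V$. The $m$-walks from $x$ are parametrized by $y=y_1\cdots y_m\in\Sigma^m$ as follows. Write $xy$ on a tape with positions $1,\dots,2m$. At step $t=1,\dots,m$, apply $\pi$ to the window $[t,t+m]$. After step $t$ the current vertex occupies $[t+1,t+m]$. Since there are $n$ such walks, it suffices to show that the final right half of the tape determines $y$.

Consider two runs with the same final right half. Levels on the tape never change, so the two runs have the same levels, the same active steps and the same peaks. Suppose their right halves agree after step $t$. We show that they agree before step $t$; downward induction then completes the proof.

This is clear unless step $t$ is active with its peak in the right half. In that case, since $\pi$ is injective, it is enough to show that after step $t$ the runs also agree at each position $i\in[t,m]$. If $i$ has not been the peak of an active step, it still holds a letter of $x$. Otherwise let $s<t$ be the last active step with peak $i$. The positions $m+1,\dots,m+s$ lie in the window of step $s$, so their levels are lower than that of $i$. Each of the first $t$ windows contains $i$. Hence none of these positions is changed in the first $t$ steps, and the two runs have the same $y_1,\dots,y_s$. Their first $s$ steps therefore coincide, and they leave the same letter at $i$.
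\end{proof}

\subsection{The number of solutions obtained}

\begin{corollary}\label{lower}
We have $\log S_m(k)\ge\frac{m-1}{m+1}NL-O(N\log L)$.
\end{corollary}

\begin{proof}
A random word has two letters of equal level with probability $O(1/q)$. By symmetry, all positions are equally likely to be the peak. So there are $\frac{m-1}{m+1}N-O(N/L)$ active words. A class of size $s$ has $s!\ge(s/e)^s$ permutations, and $s\ge\lfloor k/q\rfloor$. Thus each active word contributes at least $L-O(\log L)$ to the logarithm of the number of choices of $\pi$.
\end{proof}

\section{Approximation of a solution by a weight}

\subsection{Weights and tests}

A \emph{weight} is a matrix $X=(X_e)_{e\in E}$ with positive entries and all row and column sums equal to $k$. Let $U$ be the weight with all entries $k^{1-m}$. We shall use Sinkhorn's theorem \cite{Si}: given a square matrix $Y$ with positive entries, exactly one matrix of the form $D_1YD_2$, with $D_1,D_2$ positive diagonal, has all row and column sums equal to $k$.

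A \emph{test family} consists of a finite set $\K$ and a function $h_{X,\sigma}:E\to[0,1]$ for each weight $X$ and each $\sigma\in\K$. It does not depend on any solution. A weight $X$ is \emph{$\eta$-faithful} to a solution $A$ if
$$\Big|\sum_{e\in E}h_{X,\sigma}(e)(A_e-X_e)\Big|\le\eta N\qquad\text{for all }\sigma\in\K.$$

\begin{lemma}\label{boosting}
Given a test family and $0<\eta<1$, there is a set $\X$ of weights with
$$\log|\X|\le4\eta^{-2}\log n\,\log(2|\K|+1)$$
such that every solution has an $\eta$-faithful weight in $\X$.
\end{lemma}

\begin{proof}
Fix a solution $A$. For a positive matrix $Y$ put
$$\Psi(Y)=-\sum_{e\in A}\log Y_e+\sum_{e\in E}Y_e.$$
Then $\Psi(Y)\ge N$, since $y-\log y\ge1$, while $\Psi(U)\le N\log n+N$.

Start with $X=U$. If $X$ is not $\eta$-faithful, there are $h=h_{X,\sigma}$ and a sign $s$ with $s\sum_eh(e)(A_e-X_e)>\eta N$. Put $Y_e=X_e\exp(s\eta h(e)/2)$. Using $\exp z\le1+z+z^2$ for $|z|\le1$, we get
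$$\Psi(Y)\le\Psi(X)-\tfrac12\eta^2N+\tfrac14\eta^2N.$$
Let $X'$ be the weight obtained by scaling $Y$, and write $Y_e=X'_e\exp z_e$ with $z_{(u,v)}=a_u+b_v$. Since $X'$ and $A$ have the same row and column sums,
$$\Psi(Y)-\Psi(X')\ge\sum_e(X'_e-A_e)z_e=0.$$
Replace $X$ by $X'$ and repeat. Each step lowers $\Psi$ by at least $\eta^2N/4$, so a faithful weight is reached within $4\eta^{-2}\log n$ steps. It is determined by the sequence of pairs $(\sigma,s)$ used.
\end{proof}

\subsection{Comparison of random walks}

For a weight $X$ and a sequence $Q=(v_0,\dots,v_j)\in V^{j+1}$, put
$$X(Q)=\prod_{t=1}^jX_{(v_{t-1},v_t)}\qquad\text{and}\qquad\PP_X(Q)=\frac{X(Q)}{nk^j}.$$
This is the law of the Markov chain with kernel $X/k$ and uniform starting point. Define $\PP_A$ likewise. We refer to $(v_{t-1},v_t)$ as the $t$th arc of $Q$.

\begin{lemma}\label{counting}
Let $0<\eta<1$, and suppose a set $\B_X\subset V^{m+1}$ is assigned to each weight $X$. There is a test family with $\log|\K|=O(\eta^{-2}nL)$ such that
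$$|\PP_A(\B_X)-\PP_X(\B_X)|\le3m\eta$$
whenever $X$ is $\eta$-faithful to $A$.
\end{lemma}

\begin{proof}
Let $\PP_t$ be the law of the chain whose first $t$ steps use $A/k$ and whose other $m-t$ steps use $X/k$. Then
$$\PP_t(\B_X)-\PP_{t-1}(\B_X)=\frac1N\sum_eg_t(e)(A_e-X_e).$$
Here $g_t(u,v)$ is the probability of obtaining a member of $\B_X$ when $(u,v)$ is preceded by a uniformly random $(t-1)$-walk of $A$ ending at $u$, and followed by $m-t$ steps of the chain $X/k$.

Let $s=\lceil\eta^{-2}\rceil$. An index $\sigma$ consists of a value of $t$ and, for each $u\in V$, a list of $s$ sequences in $V^t$ ending at $u$. Define $h_{X,\sigma}$ in the same way as $g_t$, but draw the preceding sequence uniformly from the list of $u$. There are at most $mn^{msn}$ indices.

If the lists are filled with independent random walks of $A$, then for each $e$ the variable $h_{X,\sigma}(e)$ has mean $g_t(e)$ and variance at most $1/s$. So some $\sigma$ satisfies $\sum_e(A_e+X_e)|h_{X,\sigma}(e)-g_t(e)|\le2\eta N$. It follows that $|\PP_t(\B_X)-\PP_{t-1}(\B_X)|\le3\eta$. Now sum over $t$.
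\end{proof}

\subsection{Spread measures}

Let $\nu$ be a nonnegative measure on $E^r$. For a nonempty $I\subset\{1,\dots,r\}$, denote by $\nu_I$ its marginal on the coordinates in $I$. We say that $\nu$ is \emph{$\theta$-spread} for $X$ if, for all $I$ and all $e_I=(e_i)_{i\in I}$,
$$\nu_I(e_I)\le\frac{\theta_I}{N}\prod_{i\in I}X_{e_i},\qquad\text{where}\quad
\theta_I=\begin{cases}1&\text{if }|I|=1,\\ \theta&\text{if }|I|\ge2.\end{cases}$$

\begin{lemma}\label{embedding}
Let $0<\alpha,p\le1$, $M=\lceil pN\rceil$, $0<\theta\le p^r$ and $0<\eta\le(\alpha/2^{r+3})^{2^r}$. Suppose that to each weight $X$ is assigned a measure $\nu$ on $E^r$ which is $\theta$-spread for $X$. There is a test family, indexed by sequences of at most $rM$ elements of $E$, with the following property. If $X$ is $\eta$-faithful to $A$ and its measure $\nu$ has mass at least $\alpha$, then some tuple of $r$ arcs of $A$ has positive $\nu$-measure.
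\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ take the single test $h(e)=N\nu(e)/X_e$. Then $\sum_{e\in A}h(e)\ge(\alpha-\eta)N>0$.

Let $r\ge2$ and $R=2^{r+1}/\alpha$. Given $X$ and any $f_1,\dots,f_M\in E$, we define measures $\mu^0=0,\mu^1,\dots,\mu^M$ on $E^{r-1}$. For nonempty $I\subset\{1,\dots,r-1\}$, call $e_I$ \emph{saturated} at time $j$ if
$$\mu^j_I(e_I)\ge\frac{R\theta_I}{N}\prod_{i\in I}X_{e_i}.$$
Let $\rho^j$ be the restriction of $\nu$ to the tuples with no saturated subtuple at time $j$, and put
$$h^j(f)=\frac{N\rho^j_{\{r\}}(f)}{X_f}\in[0,1],\qquad
\mu^{j+1}=\mu^j+\frac{N}{MX_{f_{j+1}}}\,\rho^j(\,\cdot\,,f_{j+1}).$$
Note that $h^j$ depends only on $X$ and $f_1,\dots,f_j$. This step adds mass $h^j(f_{j+1})/M$, so each $\mu^j$ has mass at most $1$. A saturated $e_I$ satisfies $\nu_I(e_I)\le\mu^j_I(e_I)/R$. Therefore the masses of $\nu$ and $\rho^j$ differ by at most $2^{r-1}/R=\alpha/4$.

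By the spread condition for $I\cup\{r\}$, one step increases the marginal at $e_I$ by at most $(\theta/M)\prod_{i\in I}X_{e_i}$. This marginal stops growing once $e_I$ is saturated. Hence
$$\mu^M_I(e_I)\le\frac{R\theta_I+\theta/p}{N}\prod_{i\in I}X_{e_i},$$
and $\nu'=\mu^M/(2R)$ is $(\theta/p)$-spread for $X$. The hypotheses of the lemma hold for $\nu'$ with $r-1$, $\theta/p$ and $\alpha'=\alpha^2/2^{r+3}$ in place of $r$, $\theta$ and $\alpha$. Our test family consists of the functions $h^j$ with $j<M$ together with, for each $(f_1,\dots,f_M)$, the family given by induction for $\nu'$.

Suppose $X$ is $\eta$-faithful to $A$ and $\nu$ has mass at least $\alpha$. Whatever $f_1,\dots,f_j$ are, we have
$$\sum_{f\in A}h^j(f)\ge\sum_{f\in E}X_fh^j(f)-\eta N\ge\Big(\frac{3\alpha}4-\eta\Big)N\ge\frac{\alpha N}2.$$
So we may choose successively $f_{j+1}\in A$ with $h^j(f_{j+1})\ge\alpha/2$. Then $\nu'$ has mass at least $\alpha/(4R)=\alpha'$. By induction, some tuple of $r-1$ arcs of $A$ has positive $\nu'$-measure. Appending a suitable $f_j$ gives a tuple of positive $\nu$-measure.
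\end{proof}

\section{Regular walks}

\subsection{Four inequalities}

Given a weight $X$ and a sequence of vertices $v_0,v_1,\dots$, put
$$\vp(a,b)=-\log_kX^{b-a}(v_a,v_b)\qquad(0\le b-a\le m),$$
where $X^j(u,w)$ is an entry of the $j$th power of $X$. Thus $\vp(a,a)=0$. Call $(v_0,\dots,v_m)$ \emph{$\ve$-regular} if the following hold for all indices in $[0,m]$.
\begin{itemize}
\item[(R1)] $\vp(a,b)\ge-\ve$.
\item[(R2)] $\vp(a,b)\le m-(b-a)+\ve$.
\item[(R3)] $\vp(a,b)+\vp(a',b')\le\vp(a',b)+\vp(a,b')+\ve$ whenever $a'\le a<b\le b'$.
\item[(R4)] If $a<b$ and $\vp(a,b)\le\frac12$, then $\vp(a,t-1)+\vp(t,b)\le\vp(a,b)+\ve$ for some $t$ with $a<t\le b$.
\end{itemize}
Condition (R3) is a pointwise form of a known inequality for mutual information along a Markov chain (cf.\ \cite{CCMC}). Condition (R4) will come from the uniqueness of walks in $A$.

\begin{proposition}\label{regular}
Fix $B\ge1$. For large $k$ there are a positive number $\ve=O_{m,B}(L^{-1}\log L)$ and a set $\X$ of weights with $\log|\X|=O(N)$ such that the following holds. For each solution $A$ there is $X\in\X$ for which the $m$-walks of $A$ that are not $\ve$-regular have density $O(L^{-B})$.
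\end{proposition}

For the rest of this section set
$$\delta=L^{-B},\quad\alpha=\frac{\delta^2}2,\quad\eta=\Big(\frac{\alpha}{2^{2m+3}}\Big)^{2^{2m}},\quad
p=\frac{\eta^2}{L^2},\quad\theta=p^{2m},\quad\ve=\log_k\frac1\theta.$$
The first five are constant multiples of fixed powers of $L$, and $\theta\le\delta^3/2$.

\subsection{Pairs of sequences with the same ends}

Fix a weight $X$ and $1\le j\le m$. Let $\B_j$ be the set of sequences $(v_0,\dots,v_j)$ such that
\begin{align}
X^{b-a}(v_a,v_b)&\le\delta^{-1}&&(0\le a\le b\le j),\label{b1}\\
X^j(v_0,v_j)&\ge k^{-1/2},\label{b2}\\
X^{t-1}(v_0,v_{t-1})\,X^{j-t}(v_t,v_j)&<\theta X^j(v_0,v_j)&&(1\le t\le j).\label{b3}
\end{align}
To each ordered pair of distinct $Q,Q'\in\B_j$ with the same ends $u,w$, give the mass
$$\frac{X(Q)X(Q')}{nk^jX^j(u,w)}=\PP_X(Q)\,\frac{X(Q')}{X^j(u,w)}.$$
Listing the arcs of $Q$ and then those of $Q'$, we obtain a measure $\nu$ on $E^{2j}$.

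\begin{lemma}\label{pairs}
For large $k$ the measure $\nu$ is $\theta$-spread for $X$. If $\PP_X(\B_j)\ge\delta$, then its mass is at least $\alpha$.
\end{lemma}

\begin{proof}
If $Q=Q'$ were allowed, the mass would be at least $\PP_X(\B_j)^2$ by the Cauchy--Schwarz inequality. By \eqref{b1}, and \eqref{b3} with $t=1$, each $Q\in\B_j$ with ends $u,w$ has $X(Q)\le\delta^{-1}\theta X^j(u,w)$. So the pairs with $Q=Q'$ account for at most $\theta/\delta\le\delta^2/2$. This proves the second assertion.

For the first, prescribe $s$ arcs of $Q$ and $s'$ arcs of $Q'$ at given positions. By symmetry assume $s\ge s'$. Let $\Pi$ and $\Pi'$ be the products of the entries of $X$ on these two lists of arcs. We claim that, for given ends $u,w$, the sum of $X(Q')/X^j(u,w)$ over the admissible $Q'\in\B_j$ is at most
\begin{equation}\label{inner}
1\quad\text{if }s'=0,\qquad\theta\,\Pi'\quad\text{if }s'=1,\qquad k^{1/2}\delta^{-m-1}\Pi'\quad\text{in all cases}.
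\end{equation}
The case $s'=0$ is clear. Otherwise, the sum of $X(Q')$ is at most $\Pi'$ times one entry of a power of $X$ for each of the at most $m+1$ stretches left by the prescribed arcs. If an admissible $Q'$ exists, then these entries and $X^j(u,w)$ obey \eqref{b1}--\eqref{b3}, which gives \eqref{inner}.

If $s=1$, the admissible $Q$ have total probability at most $\Pi/N$, and \eqref{inner} gives the required bound for $s'=0$ and $s'=1$. If $s\ge2$, the two outer stretches of $Q$ have at most $j-2$ arcs in all, and summing over them gives a factor at most $k^{j-2}$. The inner stretches give at most $\delta^{-m}$ by \eqref{b1}. So the admissible $Q$ have total probability at most $\delta^{-m}\Pi/(kN)$. The marginal is then at most $k^{-1/2}\delta^{-2m-1}\Pi\Pi'/N$, which is less than $\theta\,\Pi\Pi'/N$ for large $k$.
\end{proof}

\subsection{Proof of Proposition \ref{regular}}

For a weight $X$, let $\B_X$ consist of the sequences in $V^{m+1}$ which violate (R2) or (R3), or which contain a member of some $\B_j$ as a consecutive subsequence. Take the union of the test family of Lemma \ref{counting} for $\B_X$ and those of Lemma \ref{embedding} for the $m$ measures of Lemma \ref{pairs}. Since $\eta^{-2}n\le pN$ for large $k$, this family has $\log|\K|=O(pNL)$. Lemma \ref{boosting} gives a set $\X$ with
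$$\log|\X|=O(\eta^{-2}pNL^2)=O(N).$$

Let $X\in\X$ be $\eta$-faithful to $A$. If $\PP_X(\B_j)\ge\delta$, then by Lemmas \ref{pairs} and \ref{embedding} there are two distinct $j$-walks in $A$ with the same ends. This contradicts Lemma \ref{basic}(2). Hence $\PP_X(\B_j)<\delta$ for each $j$.

Next we treat (R2) and (R3), using $k^{-\ve}\le\delta$. For $j=b-a$, the $\PP_X$-probability that $X^j(v_a,v_b)<\delta k^{j-m}$ is at most $n^2\delta k^{j-m}/(nk^j)=\delta$. For (R3), write $w,x,y,z$ for $v_{a'},v_a,v_b,v_{b'}$, and put $r=a-a'$, $s=b-a$, $t=b'-b$ and $j=r+s+t$. The $\PP_X$-expectation of
$$\frac{X^{r+s}(w,y)\,X^{s+t}(x,z)}{X^s(x,y)\,X^j(w,z)}$$
equals
$$\sum_{w,z}\frac{\big(\sum_xX^r(w,x)X^{s+t}(x,z)\big)\big(\sum_yX^{r+s}(w,y)X^t(y,z)\big)}{nk^jX^j(w,z)}
=\sum_{w,z}\frac{X^j(w,z)}{nk^j}=1.$$
So this ratio exceeds $\delta^{-1}$ with probability at most $\delta$. Altogether $\PP_X(\B_X)=O(\delta)$, and $\PP_A(\B_X)=O(\delta)$ by Lemma \ref{counting}.

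Finally, the entries of $A^j$ are at most $1$ for $j\le m$. So the $\PP_A$-expectation of $X^{b-a}(v_a,v_b)$ is at most $1$, and the $m$-walks violating \eqref{b1} have density $O(\delta)$. Consider an $m$-walk which satisfies \eqref{b1} and is not in $\B_X$. It satisfies (R1), (R2) and (R3). Any of its subwalks which satisfies \eqref{b2} must violate \eqref{b3}, and this is (R4). \qed

\section{Chords attached to a periodic walk}

\subsection{Tight pairs and prices}

Fix a weight $X$ and $\ve>0$ with $(2m+1)\ve\le\frac12$. Along a walk, call a pair of indices $(a,b)$ with $0<b-a\le m$ \emph{tight} if $\vp(a,b)\le(2m+1)\ve$. The \emph{price} $d(e)$ of an arc $e$ is the least integer $d\ge0$ such that
\begin{equation}\label{price}
\min\{-\log_kX_e,\ m-1\}\le d+m(2m+3)\ve.
\end{equation}
Thus $d(e)\le m-1$. The \emph{type} of a $2m$-walk records the prices of its arcs, in order, and its set of tight pairs. The number of types is bounded in terms of $m$ alone.

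\begin{theorem}\label{chords}
Let $(v_0,\dots,v_{3m+1})$ be a walk all of whose subwalks of length $m$ are $\ve$-regular. Suppose that $(v_0,\dots,v_{2m})$ and $(v_{m+1},\dots,v_{3m+1})$ have the same type. Then the prices of its first $m+1$ arcs add up to at most $m-1$.
\end{theorem}

The proof occupies the rest of this section. Let $d_t$ be the price of the $t$th arc. By the assumption on types, the sequence $d_t$ and the set of tight pairs extend to $\Z$ with period $m+1$. Any interval of length at most $2m$ can be translated into $[0,3m+1]$ by a multiple of $m+1$. So in an argument confined to such an interval we may use $\vp$ and (R1)--(R4).

\subsection{Free chords}

A \emph{chord} is a pair of integers $(i,t)$ with $t-m<i<t$. It is \emph{blocked} by a tight pair $(a,b)$ if
$$i\le a<t\le b<i+m.$$
It is \emph{free} if no tight pair blocks it. Let $F_t$ be the number of free chords with second entry $t$.

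\begin{lemma}\label{pricebound}
We have $d_t\le F_t$ for all $t$.
\end{lemma}

\begin{proof}
We work in $[t-m,t+m]$. Put $\psi(i)=\vp(i,t)$ for $t-m\le i\le t-1$. By (R2), $\psi(t-m)\le\ve$. Let $(i,t)$ be a chord. If $i\le a<t\le b<i+m$, then (R3) for the indices $i-1\le a<t\le b$, together with (R1) for $\vp(i-1,b)$, gives
\begin{equation}\label{jump}
\psi(a)\le\psi(i-1)+\vp(a,b)+2\ve.
\end{equation}
If $(i,t)$ is free, take $(a,b)=(i,i+m-1)$ in \eqref{jump}. By (R2) we get $\psi(i)\le\psi(i-1)+1+3\ve$. If $(i,t)$ is blocked, take a pair $(a,b)$ which blocks it. Then $\psi(a)\le\psi(i-1)+(2m+3)\ve$.

Starting at $t-m$, at most $m-1$ such moves lead to $t-1$, and no chord is used twice. Hence $\vp(t-1,t)\le F_t+m(2m+3)\ve$, as required by \eqref{price}.
\end{proof}

\begin{lemma}\label{noncrossing}
Two chords $(i,t)$ and $(j,t')$ with $i<j\le t<t'\le i+m$ cannot both be free.
\end{lemma}

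\begin{proof}
We work in $[i,i+m]$. Put $r_0=i$, so that $\vp(r_0,i+m)\le\ve$ by (R2). Suppose that $r_s<j$ and $\vp(r_s,i+m)\le(2s+1)\ve$. By (R4) and (R1) there is $r_{s+1}$ with $r_s<r_{s+1}\le i+m$ such that
$$\vp(r_s,r_{s+1}-1)\le(2s+3)\ve\qquad\text{and}\qquad\vp(r_{s+1},i+m)\le(2s+3)\ve.$$
Here $s\le m-2$, so all these bounds are below $(2m+1)\ve\le\frac12$. Continue until $r_s<j\le r_{s+1}$. If $r_{s+1}>t$, then the tight pair $(r_s,r_{s+1}-1)$ blocks $(i,t)$. If $r_{s+1}\le t$, then the tight pair $(r_{s+1},i+m)$ blocks $(j,t')$.
\end{proof}

\subsection{Proof of Theorem \ref{chords}}

Label the corners of a convex polygon in cyclic order by the residues modulo $2m+2$. To the chord $(i,t)$ attach the segment from $2i$ to $2t+1$. Since $3\le2t+1-2i\le2m-1$, this is a diagonal. Two chords give the same diagonal exactly when they differ by a multiple of $(m+1,m+1)$. So the free chords give $F=F_1+\cdots+F_{m+1}$ distinct diagonals.

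Suppose two of them cross. Then the even end of one lies strictly inside the boundary path which runs, in increasing order, from the even end to the odd end of the other. After a translation we may therefore write the two chords as $(i,t)$ and $(j,t')$ with
$$2i<2j<2t+1<2t'+1<2i+2m+2.$$
This says $i<j\le t<t'\le i+m$, contrary to Lemma \ref{noncrossing}.

The diagonals thus cut the polygon into $F+1$ faces. The corners of each face alternate in parity, so each face has at least four sides. Counting sides gives $4(F+1)\le2m+2+2F$, that is, $F\le m-1$. The theorem now follows from Lemma \ref{pricebound}. \qed

\section{The proof of the Main Theorem}

\subsection{The total price of a solution}

Let $c,C$ be the constants of Proposition \ref{periodic} for $\ell=2m$ and $K$ equal to the number of possible types. They depend only on $m$. Apply Proposition \ref{regular} with $B=C+1$ to obtain $\ve$ and $\X$. For large $k$ we have $(2m+1)\ve\le\frac12$.

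\begin{proposition}\label{total}
Let $A$ be a solution and let $X\in\X$ be the weight given for it by Proposition \ref{regular}. Then
$$\sum_{e\in A}d(e)\le\frac{m-1}{m+1}N+O(N/L).$$
\end{proposition}

\begin{proof}
Suppose that at least $N/L$ closed walks have the same sequence of prices $(d_1,\dots,d_{m+1})$. Apply Proposition \ref{periodic}, with $E_t$ the set of arcs of price $d_t$ and with $\chi$ the type. We obtain a set of $(3m+1)$-walks of density at least $cL^{-C}$. The $(3m+1)$-walks containing an $m$-walk that is not $\ve$-regular have density $O(L^{-C-1})$. So for large $k$ some walk in our set satisfies the hypotheses of Theorem \ref{chords}, and $d_1+\cdots+d_{m+1}\le m-1$.

There are at most $m^{m+1}$ sequences of prices. Hence all but $O(N/L)$ of the $N$ closed walks have total price at most $m-1$, and the others have total price $O(1)$. By Lemma \ref{basic}(3), the total prices of all closed walks add up to $(m+1)\sum_{e\in A}d(e)$.
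\end{proof}

\subsection{Proof of the Main Theorem}

For $X\in\X$ put $\bar X=(X+U)/2$. By \eqref{price},
$$-\log\bar X_e\le d(e)L+O(\log L)\qquad(e\in E).$$
Proposition \ref{total} now gives a number $\Lambda=\frac{m-1}{m+1}NL+O(N\log L)$ such that every solution $A$ satisfies $\prod_{e\in A}\bar X_e\ge\exp(-\Lambda)$ for some $X\in\X$. On the other hand, the entries of $\bar X$ add up to $N$, so
$$\sum_{A\subset E,\ |A|=N}\ \prod_{e\in A}\bar X_e\le\frac{N^N}{N!}\le\exp N.$$
Consequently,
$$\log S_m(k)\le\log|\X|+\Lambda+N=\frac{m-1}{m+1}NL+O(N\log L).$$
Together with Corollary \ref{lower}, this proves \eqref{main}. An isomorphism class contains at most $n!$ solutions, and $\log n!=O(nL)=o(N)$. The last assertion follows. \qed

\section{An algebraic form of the count}

\subsection{Central groupoids}

Theorem \ref{knuth} identifies central groupoids with solutions for $m=2$, and it respects isomorphisms. The Main Theorem therefore has the following consequence.

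\begin{corollary}
The number of central groupoids of order $k^2$, counted on a fixed set or up to isomorphism, is
$$\exp\Big(\tfrac13k^3\log k+O(k^3\log\log k)\Big).$$
\end{corollary}

In this case the closed walks are triangles and the polygon of \S6 is a hexagon. The chords are its three long diagonals, any two of which cross. So in almost every triangle at most one arc has positive price. In the construction of \S3 that arc is the one whose middle letter has the highest level.

\end{document}
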